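\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cur}[1]{[\kern-2pt[#1]\kern-2pt]}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\M}{{\bf M}}
\newcommand{\Fl}{{\mathscr F}}
\newcommand{\rc}[1]{{\mathcal I}_{#1}}
\newcommand{\ic}[1]{{\bf I}_{#1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\modp}{{\rm mod}(p)}
\newcommand{\modtwo}{{\rm mod}(2)}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Counting, coning and filling radius]{Counting, coning and
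filling radius inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gromov's filling radius inequality for closed
Riemannian manifolds, orientable or not, in the form stated by Ambrosio
and Katz. It consists of Pascal's recursion on a finite net and one
explicit homotopy. We also prove their inequality for all rectifiable
$k$-cycles $\modp$, with constant $2k$, by a single induction that uses
neither an isoperimetric inequality nor Ekeland's principle. Both
arguments are built on an exchange idea of Papasoglu.
\end{abstract}

\maketitle
\tableofcontents

The purpose of this note is to show how little is needed to bound the
filling radius by the volume. For a manifold it is enough to count the
points of a net. For a general cycle with coefficients in~$\Z_p$ it is
enough to slice and to take cones.

\section{Earlier proofs}

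Since M.~Gromov \cite{Gr} proved the filling radius inequality, as a
step towards the systolic inequality, its proofs have followed two
routes.

\begin{itemize}
\item[--] The first route goes through an isoperimetric inequality in
Banach spaces, whose proof was much simplified by S.~Wenger
\cite{W1,W2}. L.~Ambrosio and M.~Katz \cite{AKa} extend that inequality
to currents $\modp$, produce a quasi-minimal filling by Ekeland's
principle, and bound its mass in balls from below. This route covers
arbitrary cycles.
\item[--] The second route goes through the Urysohn width, which
L.~Guth \cite{Gu2} bounded in terms of the volume. Building on
\cite{Gu1,LLNR}, P.~Papasoglu \cite{P1} found a short proof of that
bound. He takes an almost minimal set cutting the space into small
pieces, and exchanges the part of it inside a ball for the boundary
sphere.
\end{itemize}

The simplest proof for manifolds that we know of is A.~Nabutovsky's
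version \cite{N} of the second route; see also \cite{Pe}. It works with
Riemannian polyhedra. One smooths the distance functions, applies
Sard's theorem and the coarea inequality on each face, and carries the
errors of almost minimizers through an induction. A separate lemma
passes from the width of a separating set to the width of the space,
and a theorem of Gromov passes from the width to the filling radius.

The exchange also works for graphs. It is used in this way by Papasoglu
\cite{P2} to bound asymptotic dimension, and by S.~Avvakumov,
A.~Balitskiy, A.~Hubard and R.~Karasev \cite{ABHK} to bound from below
the number of vertices of an essential complex. The latter bound
implies the Riemannian systolic inequality by way of the triangulations
in \cite{CHM}.

\section{Summary of main results}

We adopt the definitions of \cite{AKa}, which rest on the metric
currents of \cite{AKi} and are recalled in Section~\ref{sprel}. No
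result of \cite{AKa} is used. Isometric embeddings are understood to
preserve distances.

\begin{definition}
Let $L$ be a rectifiable $n$-cycle $\modtwo$ in a compact metric
space~$M$. Its filling radius $r(L,M)$ is the infimum of all $r>0$ with
this property: whenever $i$ embeds $M$ isometrically in a Banach
space~$F$, the cycle $i_\sharp L$ bounds a rectifiable chain $\modtwo$
in $F$ supported in the $r$-neighbourhood of $\supp i_\sharp L$. If $M$
is a closed Riemannian manifold, with fundamental cycle $[M]$
$\modtwo$, we put $r(M)=r([M],M)$.
\end{definition}

Our first statement is the main theorem of \cite{AKa} (Theorem~3.2
there). Here $\omega_n$ is the volume of the unit ball of~$\R^n$.

\begin{theorem}\label{tmain}
Every closed Riemannian manifold $M$ of dimension $n\geq1$ satisfies
\[
r(M)\leq c(n)\Vol(M)^{1/n},\qquad c(n)=4\,(n!/\omega_n)^{1/n}.
\]
\end{theorem}

The whole proof is in Sections~\ref{sfinite}--\ref{smanifold}. It needs
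none of the steps listed above for \cite{N}. The only extremal object
is a largest subset of a finite set, and the metric enters only through
the triangle inequality and the volume of small balls. The map which
collapses $M$ is given by a formula.

Ambrosio and Katz deduce Theorem~\ref{tmain} from an inequality for all
cycles \cite[Theorem~11.1]{AKa}. The width bounds do not give this
directly, because the support of a cycle of finite mass can have
infinite measure. We prove it independently in Section~\ref{scycles},
with an explicit constant.

\begin{theorem}\label{tcycles}
Let $E$ be a compact convex subset of a Banach space, let $p\geq2$ and
$k\geq1$, and let $L$ be a rectifiable $k$-cycle $\modp$ in $E$. For
every
\[
r>2k\,\M_p(L)^{1/k}
\]
there is a rectifiable $(k+1)$-chain $T$ $\modp$ in $E$, supported in
the $r$-neighbourhood of $\supp L$, with $\partial T=L$.
\end{theorem}

\begin{remark}[Sources]
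The exchange in both proofs is Papasoglu's \cite{P1}.
Lemma~\ref{lcolour} is a metric form of the count in
\cite[Section~2]{ABHK}, where the same binomial recursion appears, and
is close to \cite{P2}. The homotopy of Section~\ref{smanifold} follows
Gromov's comparison of filling radius and width \cite[Appendix~1]{Gr}.
In the proof of Theorem~\ref{tmain} our contribution is only to apply
the count to a bare net and to read off the filling from it.

The new ingredient in Theorem~\ref{tcycles} is to fill a finite family
of cycles \emph{additively}. The induction can then proceed with no
bound on the mass of the fillings, and this is why the isoperimetric
inequality disappears. Capping and coning the pieces of a cycle goes
back to \cite{Gr,W1}, and our recursion is modelled on the zigzag in
the \v Cech--de Rham complex. For manifolds, Nabutovsky's constant
$(n!/2)^{1/n}$ is smaller than both of ours.
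\end{remark}

\section{Finite metric spaces}\label{sfinite}

Fix a finite metric space $(X,d)$, a number $\delta>0$ and an integer
$m\geq1$. Call a subset $Y\subset X$ \emph{clustered} if there is a map
$c:Y\to X$ such that, for all $y,y'\in Y$,
\[
d(y,c(y))\leq m\delta,\qquad\text{and}\qquad
c(y)=c(y')\ \text{ whenever }\ d(y,y')\leq\delta .
\]

\begin{lemma}\label{lcolour}
If $\#X<\binom{n+m}{n}$, then $X$ is a disjoint union of $n$ clustered
sets, some of which may be empty.
\end{lemma}

\begin{proof}
Put $X_0=X$. Given $X_h$, let $Y_h$ be a clustered subset of $X_h$ with
as many points as possible, and put $X_{h+1}=X_h\setminus Y_h$. We must
show that $X_n$ is empty. Suppose that $x\in X_n$, and set
\[
B_j=\{y\in X:\ d(x,y)\leq j\delta\},\qquad N(h,j)=\#(X_h\cap B_j).
\]
For $0\leq h<n$ and $1\leq j\leq m$, the subset
\[
(X_h\cap B_{j-1})\cup(Y_h\setminus B_j)
\]
of $X_h$ is clustered. Indeed, its two parts are more than $\delta$
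apart, so we can send the first to $x$ and keep the map of $Y_h$ on the
second. It is therefore no larger than $Y_h$, which says that
$\#(X_h\cap B_{j-1})\leq\#(Y_h\cap B_j)$. Equivalently,
\[
N(h,j)\geq N(h,j-1)+N(h+1,j).
\]
Since $x$ is always counted, $N(h,0)\geq1$ and $N(n,j)\geq1$. Pascal's
rule now gives $N(h,j)\geq\binom{n-h+j}{j}$. In particular
$\#X\geq N(0,m)\geq\binom{n+m}{n}$, a contradiction.
\end{proof}

\section{Approximation by maps of lower dimension}

\begin{proposition}\label{pmap}
Let $i$ be an isometric embedding of a closed Riemannian $n$-manifold
$M$ in a Banach space $F$, and let $r>c(n)\Vol(M)^{1/n}$. There is a
Lipschitz map $f$ from $M$ to the convex hull of $i(M)$ such that
$\|f-i\|<r$ everywhere and $f(M)$ lies in finitely many affine
simplices of dimension at most $n-1$.
\end{proposition}

\begin{proof}
Let $X\subset M$ be maximal among the sets whose points are at mutual
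distance at least $\eps$. The open balls of radius $\eps/2$ centred in
$X$ are disjoint. By compactness their volumes are
$(1+o(1))\,\omega_n(\eps/2)^n$ as $\eps\to0$, uniformly in the centre.
Hence
\begin{equation}\label{enet}
\eps\,(\#X)^{1/n}\leq 2\bigl(\Vol(M)/\omega_n\bigr)^{1/n}+o(1).
\end{equation}
Take $\delta=2\eps$ and $m=\lceil(n!\,\#X)^{1/n}\rceil$, so that
$\binom{n+m}{n}>m^n/n!\geq\#X$. Lemma~\ref{lcolour} splits $X$ into $n$
clustered sets, whose maps combine into one map $c:X\to X$. Define
\[
f(x)=\frac{\sum_{y\in X}\psi_y(x)\,i(c(y))}{\sum_{y\in X}\psi_y(x)},
\qquad \psi_y(x)=\max\{\eps-d(x,y),0\}.
\]
The denominator is positive on $M$ because $X$ is maximal, so $f$ is
Lipschitz.

Fix $x\in M$. The points $y$ with $\psi_y(x)>0$ are within $\delta$ of
one another, so those in the same clustered set have the same image
under $c$. Thus $f(x)$ is a convex combination of at most $n$ points of
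the finite set $i(X)$. Each of these points is within $\eps+m\delta$ of
$i(x)$, and by \eqref{enet}
\[
\eps+m\delta\leq3\eps+2\eps\,(n!\,\#X)^{1/n}
\leq c(n)\Vol(M)^{1/n}+o(1).
\]
This is less than $r$ when $\eps$ is small.
\end{proof}

\section{The fundamental cycle $\modtwo$}\label{smanifold}

Choose a smooth triangulation of $M$, orient its $n$-simplices $\sigma$
arbitrarily, and put $P=\sum_\sigma\cur{\sigma}$. This current has
multiplicity $\pm1$ almost everywhere on $M$, so its class $\modtwo$ is
the fundamental class $[M]$, whose support is all of $M$. Each
$(n-1)$-simplex is a face of exactly two $n$-simplices. Hence
$\partial P$ has even coefficients, and $[M]$ is a cycle.

\begin{proof}[Proof of Theorem~\ref{tmain}]
Let $i$, $r$ and $f$ be as in Proposition~\ref{pmap}, and set
\[
H(t,x)=(1-t)\,i(x)+t f(x),\qquad
T=\sum_\sigma H_\sharp\cur{[0,1]\times\sigma}.
\]
The current $T$ is a finite sum of Lipschitz images of prisms, so it is
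integer rectifiable. It is supported in the $r$-neighbourhood of
$i(M)$. In $\partial T$ every lateral face occurs twice, whence
\[
\partial T=f_\sharp P-i_\sharp P\qquad\modtwo .
\]
The rectifiable $n$-current $f_\sharp P$ is carried by a set of zero
$n$-dimensional Hausdorff measure, so it vanishes. Therefore the class
of $T$ has boundary $i_\sharp[M]$, and $r(M)\leq r$.
\end{proof}

\begin{remark}
The homotopy $H$ deforms $i$ into a polyhedron of dimension less
than~$n$. The same bound therefore holds for Gromov's definition by
singular homology, with coefficients in $\Z_2$ or, if $M$ is oriented,
in $\Z$.
\end{remark}

\section{Preliminaries on chains $\modp$}\label{sprel}

From now on $E$ is a compact convex subset of a Banach space, and
$B_r(x)$, $\overline B_r(x)$ are the open and closed balls of $E$. Let
$\rc{k}$ be the group of integer rectifiable $k$-currents of finite
mass $\M$ in $E$, and let $\ic{k}$ be the subgroup of those with
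boundary in $\rc{k-1}$. On the group
$\Fl_k=\rc{k}+\partial\rc{k+1}$ one defines
\begin{align*}
\Fl_p(W)&=\inf\{\M(R)+\M(S):\ W-R-\partial S\in p\Fl_k,\
R\in\rc{k},\ S\in\rc{k+1}\},\\
\M_p(W)&=\inf\{\liminf_h\M(T_h):\ T_h\in\rc{k},\ \Fl_p(T_h-W)\to0\}.
\end{align*}
Two currents are congruent $\modp$ if $\Fl_p$ vanishes on their
difference. Both $\partial$ and $\M_p$ pass to congruence classes. A
(rectifiable) \emph{$k$-chain} is the class of an element of $\rc{k}$.
It is a \emph{cycle} if its boundary is zero, and every $0$-chain
counts as a cycle.

We need only the three standard operations on chains. Their properties
are known (see \cite[Sections~7 and~10]{AKa} and \cite[Section~2]{AW}),
and the appendix derives them from the theory with integer
coefficients.

\begin{itemize}
\item[(i)] \emph{Restriction.} For a chain $Z$ and a Borel set $A$, the
chain $Z\res A$ is well defined and is additive in $Z$ and in $A$. The
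formula $\|Z\|(A)=\M_p(Z\res A)$ defines a finite measure, which
vanishes only if $Z=0$ and whose support is by definition $\supp Z$. We
have $\|Z+Z'\|\leq\|Z\|+\|Z'\|$. If $Z$ is a $0$-chain, $\|Z\|$ is a
finite sum of unit point masses.

\item[(ii)] \emph{Slicing.} Let $Z$ be a $k$-chain, $k\geq1$, whose
boundary is a chain, and fix $x\in E$. For a.e.\ $r>0$ there is a
$(k-1)$-chain $\langle Z,r\rangle$ with
\[
\partial(Z\res B_r(x))=(\partial Z)\res B_r(x)+\langle Z,r\rangle,
\qquad
\M_p(\langle Z,r\rangle)\leq\frac{d}{dr}\|Z\|(B_r(x)).
\]

\item[(iii)] \emph{Cones.} For $c\in E$ there is a homomorphism
$Z\mapsto c*Z$ from $k$-chains to $(k+1)$-chains such that $c*Z$ is
supported on the segments joining $c$ to $\supp Z$. If $Z$ is a cycle
and $k\geq1$, then $\partial(c*Z)=Z$.
\end{itemize}

Applying (ii) to balls that miss $\supp Z$, we see that
$\supp\partial Z\subset\supp Z$ whenever $\partial Z$ is a chain.

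\section{Filling radius of cycles}\label{scycles}

\begin{proposition}[Additive filling]\label{pfill}
Let $s>0$ and $k\geq0$. Let $Z_1,\ldots,Z_N$ be $k$-cycles such that
the measure $\mu=\sum_j\|Z_j\|$ satisfies
\begin{equation}\label{esmall}
\sup_{x\in E}\mu\bigl(\overline B_{ks}(x)\bigr)<(s/2)^k .
\end{equation}
Then there is a homomorphism $\Phi$, from the group generated by the
$Z_j$ to the group of $(k+1)$-chains, such that
\[
\partial\Phi(Z)=Z,\qquad
\supp\Phi(Z)\subset\bigcup_{y\in\supp Z}\overline B_{ks}(y).
\]
\end{proposition}

\begin{proof}
We use induction on $k$. If $k=0$, then \eqref{esmall} says that every
point has $\mu$-measure less than $1$. By (i) all the $Z_j$ vanish, and
we take $\Phi=0$. Now let $k\geq1$.

\smallskip\noindent\emph{Cutting.}
Consider the finite Borel partitions $\cA$ of $E$ for which all the
boundaries $\partial(Z_j\res A)$, $A\in\cA$, are chains, and put
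\[
\nu_\cA=\sum_j\sum_{A\in\cA}\|\partial(Z_j\res A)\|.
\]
Given such a partition and a ball $B=B_r(x)$, let $\cA'$ consist of $B$
and the sets $A\setminus B$. For a.e.\ $r$, property (ii) gives
\begin{align*}
\partial(Z_j\res B)&=\langle Z_j,r\rangle,\\
\partial\bigl(Z_j\res(A\setminus B)\bigr)&=
\bigl(\partial(Z_j\res A)\bigr)\res(E\setminus B)
-\langle Z_j\res A,r\rangle .
\end{align*}
So $\cA'$ is a partition of the same kind. Since
$\sum_A\|Z_j\res A\|=\|Z_j\|$, the mass bound in (ii) yields
\begin{equation}\label{eexchange}
\nu_{\cA'}(E)\leq\nu_\cA(E)-\nu_\cA(B_r(x))+2\frac{d}{dr}\mu(B_r(x)).
\end{equation}

Call $\cA$ \emph{admissible} if, in addition, each $A\in\cA$ lies in a
ball $\overline B_{ks}(c_A)$ with $c_A\in E$. Admissible partitions
exist: start from $\{E\}$ and perform the operation above at each point
of a finite $ks/2$-net, with radii in $(ks/2,ks)$.

Choose an admissible $\cA$ for which $\nu_\cA(E)$ is within $\eta$ of
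the infimum. For every $x$ and a.e.\ $r<ks$, the partition $\cA'$ is
admissible too, so \eqref{eexchange} gives
$\nu_\cA(B_r(x))\leq2\frac{d}{dr}\mu(B_r(x))+\eta$. Averaging over
$r\in((k-1)s,ks)$, we get
\[
\nu_\cA\bigl(\overline B_{(k-1)s}(x)\bigr)\leq
\frac2s\,\mu\bigl(B_{ks}(x)\bigr)+\eta\qquad\text{for all }x\in E.
\]
If $\eta$ is small, the $(k-1)$-cycles $\partial(Z_j\res A)$ therefore
satisfy \eqref{esmall} with $k-1$ in place of $k$. Let $\Psi$ be the
homomorphism which the inductive hypothesis provides for them.

\smallskip\noindent\emph{Coning.}
For $Z$ in the group generated by the $Z_j$, define
\[
Z_A=Z\res A-\Psi\bigl(\partial(Z\res A)\bigr),\qquad
\Phi(Z)=\sum_{A\in\cA}c_A*Z_A .
\]
Then $\Phi$ is a homomorphism and each $Z_A$ is a $k$-cycle. Because
$\Psi$ is additive, the caps cancel:
\[
\partial\Phi(Z)=\sum_{A\in\cA}Z_A=Z-\Psi(\partial Z)=Z .
\]
Finally, $Z_A$ is supported in the union of the balls
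$\overline B_{ks}(y)$ with $y\in\supp(Z\res A)$. Each of these balls is
convex and contains $c_A$, so $c_A*Z_A$ is supported in the same union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tcycles}]
Choose $s$ with $2\M_p(L)^{1/k}<s<r/k$. The single cycle $L$ satisfies
\eqref{esmall}, and we take $T=\Phi(L)$.
\end{proof}

\begin{remark}
Let $L$ be a rectifiable $n$-cycle $\modtwo$ in a compact metric space
$M$. Apply Theorem~\ref{tcycles} to $i_\sharp L$ in the closed convex
hull of $i(M)$, which is compact. As $i_\sharp$ does not increase mass,
we obtain
\[
r(L,M)\leq2n\,\M_2(L)^{1/n}.
\]
For a manifold we have $\M_2([M])\leq\M(P)\leq\Vol(M)$. This proves
Theorem~\ref{tmain} a second time, with $2n$ in place of $c(n)$.
\end{remark}

\section{Appendix}

We verify (i)--(iii), starting from the following facts about integer
currents.

\begin{itemize}
\item[(a)] \cite[Lemma~4.1, Theorems~4.3 and~4.5]{AKi} An element of
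$\rc{0}$ is a finite integer combination of point masses. For $k\geq1$,
each $T\in\rc{k}$ is a sum $\sum_l(g_l)_\sharp\cur{\theta_l}$,
convergent in mass, where the $g_l$ are bi-Lipschitz maps with disjoint
images, defined on compact sets $K_l\subset\R^k$, and
$\theta_l\in L^1(K_l;\Z)$.

\item[(b)] \cite[Theorems~5.6 and~5.7]{AKi} If $S\in\ic{k}$, $k\geq1$,
and $u$ is $1$-Lipschitz, then
$\langle S,u,r\rangle=\partial(S\res\{u<r\})-(\partial S)\res\{u<r\}$
belongs to $\rc{k-1}$ for a.e.\ $r$, and
$\int_a^b\M(\langle S,u,r\rangle)\,dr\leq\|S\|(\{a<u<b\})$.

\item[(c)] \cite[Section~10]{AKi} The cone with vertex $c$ is a
homomorphism from $\rc{k}$ to $\rc{k+1}$, with $\M(c*T)\leq C\,\M(T)$
for some $C=C(k,E)$, and $c*T$ is supported on the segments from $c$ to
$\supp T$. If $S\in\ic{k}$ and $k\geq1$, then
$\partial(c*S)=S-c*\partial S$.
\end{itemize}

In (a), extend $g_l$ to a Lipschitz map $\R^k\to E$ by Whitney's
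construction, and approximate $\theta_l$ by integer step functions on
cubes. This shows that $\ic{k}$ is dense in $\rc{k}$ in mass. We may
therefore replace $p\Fl_k$ by $p\rc{k}$ in the definition of $\Fl_p$.
For $W\in\rc{k}$ this means that $\Fl_p(W)$ is the infimum of
$\M(R)+\M(S)$ over the decompositions
\begin{equation}\label{edec}
W=R+\partial S+pQ,\qquad R,Q\in\rc{k},\quad S\in\ic{k+1}.
\end{equation}

\begin{lemma}\label{lrestrict}
If $W_h\in\rc{k}$, $\sum_h\Fl_p(W_h)<\infty$ and $u$ is $1$-Lipschitz,
then $\Fl_p(W_h\res\{u<r\})\to0$ for a.e.\ $r$.
\end{lemma}

\begin{proof}
Decompose $W_h$ as in \eqref{edec} with
$\sum_h(\M(R_h)+\M(S_h))<\infty$. Restricting to $\{u<r\}$ gives
$\Fl_p(W_h\res\{u<r\})\leq\M(R_h)+\M(S_h)+\M(\langle S_h,u,r\rangle)$.
By (b), the right-hand side is summable in $h$ for a.e.\ $r$.
\end{proof}

A \emph{reduction} $T^p$ of $T\in\rc{k}$ is obtained by replacing the
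multiplicities in (a) with residues $\modp$ of least absolute value.
Then $T-T^p\in p\rc{k}$. The next formula is
\cite[Theorem~10.5]{AKa}; compare \cite[4.2.26]{F}.

\begin{lemma}\label{lmass}
For $T\in\rc{k}$ we have $\M_p(T)=\M(T^p)$.
\end{lemma}

\begin{proof}
Only $\M(T^p)\leq\M_p(T)$ needs proof. Let $\pi:E\to\R^k$ have
$1$-Lipschitz components. For $W\in\rc{k}$ write
$\pi_\sharp W=\cur{\theta}$ and put $m_\pi(W)=\int\dist(\theta,p\Z)$.
(For $k=0$, put $m_\pi(W)=\dist(W(1),p\Z)$.) This functional is even,
subadditive and at most $\M$. It vanishes on $p\rc{k}$, and also on
$\partial\ic{k+1}$, since $\R^k$ carries no nonzero rectifiable
$(k+1)$-current. Hence $m_\pi\leq\Fl_p$.

By \cite[Proposition~2.7]{AKi}, $\M(T^p)$ is the supremum of the finite
sums $\sum_j|T^p(\chi_{C_j}\,d\pi^j)|$, over disjoint Borel sets $C_j$
and maps $\pi^j$ as above. We may take $C_j$ compact, contained in the
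image of one $g_l$, and such that $\pi^j$ is injective on it. Indeed,
the set where $\pi^j\circ g_l$ has nonzero Jacobian splits into
countably many sets of injectivity \cite[3.2.2]{F}, and the rest
contributes nothing. (For $k=0$, take the $C_j$ to be points.) On such
a set $\pi^j$ preserves multiplicities up to sign, so
$|T^p(\chi_{C_j}\,d\pi^j)|\leq m_{\pi^j}(T\res C_j)$.

Choose $T_h\in\rc{k}$ with $\sum_h\Fl_p(T_h-T)<\infty$ and
$\M(T_h)\to\M_p(T)$. For a.e.\ small $r$ the open $r$-neighbourhoods
$U_j$ of the $C_j$ are disjoint, and Lemma~\ref{lrestrict} gives
\[
\sum_jm_{\pi^j}(T\res U_j)=\lim_h\sum_jm_{\pi^j}(T_h\res U_j)
\leq\M_p(T).
\]
Let $r\downarrow0$, so that $T\res U_j\to T\res C_j$ in mass.
\end{proof}

\begin{proof}[Proof of (i)--(iii)]
(i) By Lemma~\ref{lmass}, a current of $\rc{k}$ is congruent to zero
exactly when it lies in $p\rc{k}$. So restrictions and cones pass to
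chains. The lemma also shows that the class $Z$ of $T$ has
$\|Z\|=\|T^p\|$. The remaining assertions follow from (a) and the
subadditivity of $\M_p$.

For the other two properties, represent $Z$ by a reduction $T$, and
take $T_h\in\ic{k}$ with $\sum_h\M(T_h-T)<\infty$.

(ii) Let $Y\in\rc{k-1}$ represent $\partial Z$, and let $u$ be the
distance from $x$. By (b), for a.e.\ $r$ the slices
$\langle T_h,u,r\rangle$ converge in mass to some $S_r\in\rc{k-1}$, and
$\int_a^b\M(S_r)\,dr\leq\|Z\|(\{a<u<b\})$ for all $a<b$. Since
$\Fl_p(\partial T_h-Y)\leq\M(T_h-T)$, Lemma~\ref{lrestrict} lets us
pass to the limit in
\[
\partial(T_h\res B_r(x))=(\partial T_h)\res B_r(x)
+\langle T_h,u,r\rangle
\]
for a.e.\ $r$. Let $\langle Z,r\rangle$ be the class of $S_r$. The mass
bound follows by differentiating the integral inequality.

(iii) The statement on supports follows from (c), as $\supp T=\supp Z$.
If $Z$ is a cycle, then $\Fl_p(\partial T_h)\to0$. Decompose
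$\partial T_h$ as in \eqref{edec}, with $\M(R_h)+\M(S_h)\to0$. By (c),
\[
c*\partial T_h=c*R_h+S_h-\partial(c*S_h)+p\,(c*Q_h),
\]
so $\Fl_p(c*\partial T_h)\to0$. Passing to the limit in
$\partial(c*T_h)=T_h-c*\partial T_h$ gives $\partial(c*Z)=Z$.
\end{proof}

\end{document}
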